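# Block expansion of the moment of the partition function in random energy models: the thermodynamic limit on the whole complex replica plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an exact expansion of the moment $\langle Z^n\rangle$ of a random energy model for complex $n$, any number of states and any energy distribution with finite exponential moments. It is a finite sum over partitions of the replicas into integer and complex blocks, plus a remainder with a distribution-free bound. For a family of discrete models, it gives the thermodynamic limit on the whole complex $n$ plane at every temperature, together with the limiting distribution of the zeros. For the symmetric binomial model this proves the locus and the number of zeros predicted by Ogure and Kabashima. For positively skewed binomial weights the rule behind that prediction fails: arbitrarily many new phases appear, each with an integer number of blocks of complex size.

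## 1. Introduction

The replica method obtains the free energy of a disordered system from

$$\phi_N(n)=\frac1N\log\langle Z^n\rangle, \tag{1}$$

where $Z$ is the partition function and $\langle\cdots\rangle$ is the disorder average. One computes the limit $N\to\infty$ for integer $n$ and then continues in $n$. This continuation need not be unique, and the true limit need not be analytic. We are concerned with the second difficulty, which the random energy model (REM) [1] allows one to study exactly.

Generalizing a formula of Gardner and Derrida [2], Ogure and Kabashima [3] expressed $\langle Z^n\rangle$ at finite size as a Hankel integral valid for complex $n$. They evaluated it for real $n<1$ in the canonical discrete REM (CDREM), and traced one-step replica symmetry breaking (1RSB) to a loss of analyticity. In [4] they treated the strip $0<\mathrm{Re}\,n<1$ at low temperature by steepest descent. They predicted that the zeros of $\langle Z^n\rangle$ accumulate where a replica symmetric solution and the 1RSB solution have equal real parts, and they checked this numerically.

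Later work has refined the picture on the real axis. Derrida and Mottishaw [5] wrote the moments with $0<n<1$ as integrals over complex block sizes and computed finite-size corrections; see also [6]. For binomial energies they found size-dependent oscillations, which they attributed to block sizes with imaginary parts [7]. The corresponding semistable limit laws are due to Kabluchko [8]. Latała's inequality [9] determines $\langle Z^n\rangle^{1/n}$ up to constants for real $n\ge1$. Rigorous results on zeros, such as [10], concern the temperature plane of a single sample.

Off the real axis, cancellations can make $\langle Z^n\rangle$ exponentially smaller than the integrand of the Hankel formula. To our knowledge, the limit of $\mathrm{Re}\,\phi_N(n)$ has not been established there for any discrete REM. Our aim is an exact expression in which these cancellations are under control. We obtain three results.

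- For a general REM, $\langle Z^n\rangle$ is a sum over replica partitions plus a controlled remainder. The number of terms is bounded independently of the system size (Theorem 1).
- For a family of discrete REMs containing the CDREM, $\mathrm{Re}\,\phi_N$ converges on the whole plane to an explicit maximum over partitions. This also determines the distribution of the zeros (Theorem 2).
- For two-level couplings, the two-solution rule of [4] is correct when the favourable level has probability $p\ge1/2$. For every $p<1/2$ it fails once there are enough couplings per spin (Theorem 3).

Section 2 defines the models, and section 3 derives the expansion. Section 4 applies it to the thermodynamic limit and the zeros, and section 5 is a summary. The asymptotic estimates are proved in the appendices.

## 2. Model definition

A REM has $K$ states with independent, identically distributed energies $\epsilon_A$. We write $X_A=e^{-\beta\epsilon_A}$ and $Z=\sum_{A=1}^K X_A$, and let $X$ denote a generic weight. In section 3 we assume only that $\langle X^s\rangle<\infty$ for every real $s$. Then $\langle Z^n\rangle$ is an entire function of $n$.

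In section 4 we take $K=2^N$ and $X=e^{\beta S}$. Here $S$ is a sum of $M=\alpha N$ independent copies of an integer variable $\xi$ whose generating polynomial has only negative zeros:

$$P(z)=\langle z^\xi\rangle=\prod_{i=1}^d\frac{1+\omega_iz}{1+\omega_i},\qquad \omega_i>0. \tag{2}$$

The ratio $\alpha>0$ is rational, and $N\to\infty$ through values for which $M$ is an integer. The case $P(z)=1-p+pz$ is the binomial model of [7]. The case $p=1/2$ is the CDREM, up to an energy shift that multiplies $\langle Z^n\rangle$ by $e^{n\beta M/2}$.

Define

$$\psi(s)=\log2+\alpha\log P(e^s),\qquad\text{so that}\qquad K\langle X^\mu\rangle=e^{N\psi(\beta\mu)}. \tag{3}$$

The function $\psi$ is analytic for $|\mathrm{Im}\,s|<\pi$ and strictly convex on the real axis. Its real part extends $2\pi i$-periodically to the plane. For $s>0$, the function $s\psi'(s)-\psi(s)$ increases from $-\log 2$. Its zero is the critical inverse temperature $\beta_c$, and we set $\beta_c=\infty$ if there is no zero. Let

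$$s_0=\min(\beta,\beta_c),\qquad f=\frac{\psi(s_0)}{s_0},\qquad g(s)=\psi(s)-fs. \tag{4}$$

We shall use the properties

$$g(s_0)=0,\qquad f>\psi'(0)>0,\qquad \mathrm{Re}\,g(s)\le g(\mathrm{Re}\,s). \tag{5}$$

In the terminology of [3], $\psi(\beta n)$ is the solution RS2. The linear function $n\beta f$ is the solution RS1 for $\beta\le\beta_c$ and the 1RSB solution for $\beta>\beta_c$.

## 3. Exact block expansion of $\langle Z^n\rangle$

Let $L(t)=\langle e^{-tX}\rangle$, so that $\langle e^{-tZ}\rangle=L(t)^K$. This function decays faster than any power of $t$. Its Taylor remainders

$$u_j(t)=L(t)-\sum_{i=0}^jc_it^i,\qquad c_i=\frac{(-1)^i\langle X^i\rangle}{i!},$$

satisfy $|u_j(t)|\le C_j\min(t^j,t^{j+1})$. We can therefore define the *block integrals*

$$I_k(\nu)=\int_0^\infty t^{-\nu-1}u_j(t)^k\,dt,\qquad j<\frac{\mathrm{Re}\,\nu}{k}<j+1. \tag{6}$$

The Cauchy–Saalschütz formula for the Gamma function gives $I_1(\nu)=\Gamma(-\nu)\langle X^\nu\rangle$. The convolution theorem in the variable $\log t$ then gives

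$$I_k(\nu)=\int\prod_{i=1}^k\Gamma(-\mu_i)\langle X^{\mu_i}\rangle\,\frac{d\,\mathrm{Im}\,\mu_1\cdots d\,\mathrm{Im}\,\mu_{k-1}}{(2\pi)^{k-1}}, \tag{7}$$

where $\mathrm{Re}\,\mu_i=\mathrm{Re}\,\nu/k$ and $\sum_i\mu_i=\nu$.

We use the standard regularized Mellin transform. Let $F(t)$ be a polynomial in $t$ and $L(t)$. The integral $\int_0^1t^{-n-1}F\,dt$ continues meromorphically from the far left of the $n$ plane, and $\int_1^\infty t^{-n-1}F\,dt$ continues from the far right. All poles are at integers. Let $\mathcal M[F](n)$ be the sum of the two continuations. It is linear in $F$ and has three evident properties:

- $\mathcal M[t^iF](n)=\mathcal M[F](n-i)$.
- $\mathcal M$ annihilates polynomials in $t$.
- It equals $\int_0^\infty t^{-n-1}F\,dt$ if, for some $\delta>0$, $F=O(t^{\mathrm{Re}\,n+\delta})$ at $0$ and $F=O(t^{\mathrm{Re}\,n-\delta})$ at $\infty$.

In particular, $\mathcal M[L^K](n)=\Gamma(-n)\langle Z^n\rangle$, first for $\mathrm{Re}\,n<0$ and then by continuation.

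**Expansion in the number of states.** Fix $m\in(0,1]$. Suppose that $a=\mathrm{Re}\,n>0$ and $a\notin\mathbb Z\cup m\mathbb Z$, and put $q=\lceil a/m\rceil$. Define

$$h(t)=-Ku_0(t),\qquad D_q(t)=L(t)^K-\sum_{J=0}^{q-1}\binom KJu_0(t)^J.$$

Taylor's formula for $(1+u_0)^K$, with $-1\le u_0\le0$, shows that $(-1)^qD_q\ge0$. Hence $|D_J|+|D_{J+1}|=\binom KJ|u_0|^J$ for every $J\ge0$, and so

$$|D_q|\le\min\left\{\frac{h^q}{q!},\frac{h^{q-1}}{(q-1)!}\right\}. \tag{8}$$

Since $1-e^{-x}\le x^m$, we also have

$$h(t)\le(zt)^m,\qquad z=(K\langle X^m\rangle)^{1/m}. \tag{9}$$

Thus $R(n)=\int_0^\infty t^{-n-1}D_q(t)\,dt$ converges, and

$$\Gamma(-n)\langle Z^n\rangle=\sum_{J=1}^{q-1}\binom KJ\mathcal M[u_0^J](n)+R(n). \tag{10}$$

**Expansion in blocks.** A *partition* $\gamma=(k;\ell_1,\dots,\ell_r)$ of a complex number $\nu$ consists of two kinds of blocks. There are $r\ge0$ unordered blocks of positive integer sizes $\ell_i$, and $k\ge1$ complex blocks that share the remaining replicas equally. Put

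$$|\ell|=\sum_i\ell_i,\qquad\sigma_\gamma=\frac{\mathrm{Re}\,\nu-|\ell|}{k}.$$

Let $C_\gamma$ be $k!$ times the product of the factorials of the multiplicities in $(\ell_1,\dots,\ell_r)$.

We claim that, if $\mathrm{Re}\,\nu\notin\mathbb Z$ and $\mathrm{Re}\,\nu/J>j$, then

$$\mathcal M[u_j^J](\nu)=\sum_{\substack{\gamma:\ k+r=J\\ j<\ell_i<\sigma_\gamma\ \text{for all } i}}\frac{J!}{C_\gamma}\,c_{\ell_1}\cdots c_{\ell_r}\,I_k(\nu-|\ell|). \tag{11}$$

Suppose first that $\mathrm{Re}\,\nu/J<j+1$. A partition in the sum with $r\ge1$ would have mean block size above $j+1$. So only $(J;\emptyset)$ occurs, and (11) is the definition (6).

If instead $\mathrm{Re}\,\nu/J>j+1$, insert $u_j=u_{j+1}+c_{j+1}t^{j+1}$. The pure power of $t$ is annihilated, which leaves

$$\mathcal M[u_j^J](\nu)=\sum_{i=0}^{J-1}\binom Ji c_{j+1}^{\,i}\,\mathcal M[u_{j+1}^{J-i}]\bigl(\nu-i(j+1)\bigr).$$

In every term, $(\mathrm{Re}\,\nu-i(j+1))/(J-i)>j+1$. We may thus apply (11) with $j+1$ in place of $j$; this induction terminates because $j<\mathrm{Re}\,\nu$. All resulting partitions have $\sigma_\gamma>j+1$. Adjoining $i$ blocks of size $j+1$ produces each partition in (11) exactly once, with the stated coefficient. This proves the claim.

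Call a partition of $n$ *admissible* if $\sigma_\gamma>m$ and $\sigma_\gamma>\ell_i$ for all $i$. Let $\mathcal P_m(n)$ be the finite set of admissible partitions. Because $\ell_i\ge1\ge m$, these are exactly the partitions obtained from (11) with $j=0$ and $J\le q-1$. Inserting (11) in (10), and splitting the integral $R(n)$ at $t=1/z$, gives our basic formula.

**Theorem 1.** *Let $K\ge1$, $m\in(0,1]$, and $a=\mathrm{Re}\,n>0$ with $a\notin\mathbb Z\cup m\mathbb Z$. Put $q=\lceil a/m\rceil$. Then*

$$\boxed{\ \Gamma(-n)\langle Z^n\rangle=\sum_{\gamma\in\mathcal P_m(n)}\frac{K(K-1)\cdots(K-k-r+1)}{C_\gamma}\,c_{\ell_1}\cdots c_{\ell_r}\,I_k(n-|\ell|)+R(n)\ } \tag{12}$$

*and*

$$|R(n)|\le\bigl(K\langle X^m\rangle\bigr)^{a/m}\left[\frac1{q!\,(qm-a)}+\frac1{(q-1)!\,(a-(q-1)m)}\right]. \tag{13}$$

Three comments are in order.

First, (12) is the counterpart for complex $n$ of the sum over partitions from which the replica method starts (appendix B of [3]). It is an identity at finite size and involves no ansatz. For example, when $m<a<2m$ it reads $\langle Z^n\rangle=K\langle X^n\rangle+R(n)/\Gamma(-n)$.

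Second, the bracket in (13) does not depend on $K$, on $\mathrm{Im}\,n$, or on the energy distribution. The choice $m=s_0/\beta$ makes the factor in front equal to $e^{N\beta fa}$. The remainder therefore never exceeds the RS1 or 1RSB scale, and any larger contribution must come from the explicit sum.

Third, integrals over complex block sizes were introduced in [5], and Taylor subtraction was used for this model in [11]. The new features are the truncation (13) and the placement of the contours. In (7), all complex blocks have the same real part, and the integer blocks account for the poles crossed in reaching that position. For the models (2), this contour passes through the dominant saddle point.

## 4. Applications

From now on we consider the models (2) and set $m=s_0/\beta=\min(1,\beta_c/\beta)$.

### 4.1. Thermodynamic limit on the complex plane

Reduce $\beta n$ modulo $2\pi i$ by writing

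$$\beta n=y+2\pi iw,\qquad w\in\mathbb Z,\qquad-\pi<\mathrm{Im}\,y\le\pi.$$

For $\gamma\in\mathcal P_m(n)$, define

$$E_\gamma(n)=k\,\mathrm{Re}\,g\!\left(\frac{y-\beta|\ell|}k\right)+\sum_{i=1}^rg(\beta\ell_i).$$

Then set

$$\Phi(n)=\beta f\,\mathrm{Re}\,n+\max\Bigl\{0,\ \max_{\gamma\in\mathcal P_m(n)}E_\gamma(n)\Bigr\}. \tag{14}$$

The set $\mathcal P_m(n)$ is empty for $\mathrm{Re}\,n\le m$, so only the first term is present there.

**Theorem 2.** *For every model (2) and every $\beta>0$,*

$$\frac1N\log|\langle Z^n\rangle|\longrightarrow\Phi(n)\quad\text{in }L^1_{\rm loc}(\mathbb C).$$

*The counting measure of the zeros of $\langle Z^n\rangle$, divided by $N$, converges vaguely to $\Delta\Phi/(2\pi)$, with the Laplacian taken in the sense of distributions.*

*Proof.* The appendices supply three estimates.

**(a)** Let $\beta\nu=ks+2\pi iw$ with $|k\,\mathrm{Im}\,s|<\pi$, and let $\mathrm{Re}\,\nu/k$ be positive and not an integer. Then

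$$K^kI_k(\nu)=\frac{e^{Nk\psi(s)}}{\sqrt k\,\bigl(2\pi N\beta^2\psi''(s)\bigr)^{(k-1)/2}}\,\bigl[\Theta_{k,w}(s/\beta)+o(1)\bigr], \tag{15}$$

where

$$\Theta_{k,w}(\mu)=\sum_{\substack{w_1,\dots,w_k\in\mathbb Z\\ w_1+\dots+w_k=w}}\ \prod_{j=1}^k\Gamma\!\left(-\mu-\frac{2\pi iw_j}\beta\right).$$

The function $\Theta_{k,w}$ is meromorphic and not identically zero.

**(b)** There are numbers $z_N=e^{N\beta f+O(\log N)}$ with the following property. Every subsequence has a further subsequence along which

$$R(n)=z_N^{\,n}\,[G(n)+o(1)] \tag{16}$$

in all the strips $(q-1)m<\mathrm{Re}\,n<qm$, $q\ge1$. In each strip, $G$ is analytic and not identically zero.

**(c)** For $\mathrm{Re}\,n\le m$, we have $\limsup N^{-1}\log|\langle Z^n\rangle|\le\beta f\,\mathrm{Re}\,n$.

Pass to a subsequence as in (b). Cut the right half-plane along the lines $\mathrm{Re}\,n\in\mathbb Z\cup m\mathbb Z$ and $\mathrm{Im}\,y=\pi$. In each open rectangle so obtained, $\mathcal P_m(n)$ and $w$ are constant and every $E_\gamma$ is harmonic. By (3), (15) and (16), for almost every $n$ the term $\gamma$ of (12) has exponential rate $\beta f\,\mathrm{Re}\,n+E_\gamma$, and the remainder has rate $\beta f\,\mathrm{Re}\,n$.

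We must exclude cancellations between the terms. Partitions with the same $(k,|\ell|)$ contain the same integral $I_k$. For large $N$ their coefficients have the common sign $(-1)^{|\ell|}$, so they do not cancel.

To compare different pairs $(k,|\ell|)$, note that $E_\gamma$ is the real part of an analytic function of $y$ with second derivative $k^{-1}\psi''((y-\beta|\ell|)/k)$. This derivative is meromorphic on $\mathbb C$. Its poles nearest to the real axis are

$$y=\beta|\ell|-k\log\omega_i\pm ik\pi,\qquad i=1,\dots,d,$$

and they determine $k$ and $|\ell|$. Hence $E_\gamma$ is nonconstant, and so is $E_\gamma-E_{\gamma'}$ when the pairs differ.

Outside a null set, therefore, either the remainder or a single class $(k,|\ell|)$ dominates exponentially. Along the subsequence, $v_N=N^{-1}\log|\langle Z^n\rangle|$ tends to $\Phi$ almost everywhere in $\mathrm{Re}\,n>0$.

The functions $v_N$ are subharmonic. They are locally uniformly bounded above because $1\le Z\le2^Ne^{\beta dM}$. Such a sequence either tends to $-\infty$ locally uniformly, or has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function $v$ [12, Theorem 4.1.9]. Since $v_N(0)=0$, the second alternative holds, and $v=\Phi$ almost everywhere in $\mathrm{Re}\,n>0$.

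By (c), the subharmonic function $v-\beta f\,\mathrm{Re}\,n$ is nonpositive on $\mathrm{Re}\,n<m$. It vanishes on $0<\mathrm{Re}\,n<m$, so by the maximum principle it vanishes on that whole half-plane. Every subsequential limit thus equals $\Phi$ almost everywhere, which proves the convergence.

Finally, $\Delta v_N/(2\pi)$ is the counting measure of the zeros divided by $N$. This gives the second assertion. ∎

For real $n$, formula (14) reduces to the known solutions. Indeed, $g(t)/t$ decreases up to $\beta_c$ and increases afterwards. So $g(t)/t\le\max\{0,g(y)/y\}$ for $s_0\le t\le y$, and summing over the blocks gives $E_\gamma\le\max\{0,g(y)\}$. The other partitions can dominate only off the real axis.

### 4.2. Phases and zeros for two-level couplings

We now determine which partitions dominate when $P(z)=1-p+pz$.

**Theorem 3.** *Let $P(z)=1-p+pz$ and $|\mathrm{Im}\,y|<\pi$.*

*(i) Integer blocks can be omitted from (14):*

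$$\Phi(n)=\beta f\,\mathrm{Re}\,n+\max\Bigl\{0,\ \max_{1\le k<\mathrm{Re}\,n/m}k\,\mathrm{Re}\,g(y/k)\Bigr\}. \tag{17}$$

*(ii) If $f\ge\alpha/2$, only $k=1$ is needed. In particular this holds for $p\ge1/2$, for all $\alpha$ and $\beta$. In that case,*

$$\Phi(n)=\begin{cases}\beta f\,\mathrm{Re}\,n,&\mathrm{Re}\,n\le m,\\[2pt]\max\{\beta f\,\mathrm{Re}\,n,\ \mathrm{Re}\,\psi(\beta n)\},&\mathrm{Re}\,n>m.\end{cases} \tag{18}$$

*(iii) Let $p<1/2$ and $k_0\ge1$. For all sufficiently large $\alpha$ and all $\beta\ge\beta_c$, there is an open set of $n$ on which the term $k=k_0$ strictly exceeds all other entries of the maximum in (17).*

*Proof of (i).* Write $U(a,\theta)=\mathrm{Re}\,g(a+i\theta)$ for $|\theta|<\pi$. With $\zeta=pe^s/(1-p+pe^s)$ and $s=a+i\theta$,

$$U_a=\alpha\,\mathrm{Re}\,\zeta-f,\qquad U_{aa}=\alpha\bigl[\mathrm{Re}\,\zeta\,(1-\mathrm{Re}\,\zeta)+(\mathrm{Im}\,\zeta)^2\bigr].$$

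Consequently,

$$U_{aa}\le0\quad\Longrightarrow\quad U_a\le-f\ \text{ or }\ U_a\ge\alpha-f. \tag{19}$$

On the real axis, by contrast, $-f<g'<\alpha-f$.

We first show that

$$a'\ge a\ge s_0,\quad U(a,\theta)>0\quad\Longrightarrow\quad U(a',\theta)\ge U(a,\theta). \tag{20}$$

If this failed, $U(\cdot,\theta)$ would have a positive interior maximum on $[s_0,a']$, because $U(s_0,\theta)\le0$. By (19) and $f>0$, this forces $f\ge\alpha$. But then $g$ is decreasing, so $U\le g\le0$ on the interval. This contradiction proves (20).

Let $y=A+ib$, and let $V$ denote the maximum in (17). It suffices to show that

$$kU(a,b/k)+\sum_{i=1}^rg(t_i)\le V \tag{21}$$

for all $k\ge1$ and all real $a\ge s_0$ and $t_i\in[s_0,a]$ with $ka+\sum_it_i\le A$. We use induction on $r$. The case $r=0$ follows from (20).

For $r\ge1$, maximize the left side of (21) with $k$ and $ka+\sum_it_i$ fixed. At a maximizer there are three cases.

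- Some $t_i=s_0$. This block contributes zero. Delete it and use the induction hypothesis.
- Some $t_i=a$. Lemma A.1 gives $kU(a,b/k)+g(a)\le(k+1)U(a,b/(k+1))$, and the induction hypothesis applies again.
- All $t_i$ lie in $(s_0,a)$. Varying $t_1$ with $ka+t_1$ fixed gives $U_a=g'(t_1)$ and $U_{aa}\le-kg''(t_1)<0$. This contradicts (19).

*Proof of (ii).* By (5), $f>\alpha p$, so $p\ge1/2$ implies $f\ge\alpha/2$. Appendix C shows that, when $f\ge\alpha/2$,

$$a>s_0,\quad U(a,\theta)>0\quad\Longrightarrow\quad aU_a+\theta U_\theta-U\ge0. \tag{22}$$

This says that $x\mapsto x^{-1}\mathrm{Re}\,g(xy)$ has a nonnegative derivative wherever it is positive on $[1/k,1]$. Hence $k\,\mathrm{Re}\,g(y/k)>0$ implies $k\,\mathrm{Re}\,g(y/k)\le\mathrm{Re}\,g(y)$.

*Proof of (iii).* Put

$$\Lambda(s)=\log(1-p+pe^s)-ps=\tfrac12\kappa_2s^2+\tfrac16\kappa_3s^3+O(s^4).$$

Here $\kappa_2=p(1-p)$, and $\kappa_3=p(1-p)(1-2p)$ is positive. Choose

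$$y=\varepsilon\,e^{i(\pi/4-c\varepsilon)},\qquad c=\frac{\kappa_3}{3\sqrt2\,\kappa_2k_0}.$$

Then $\mathrm{Re}\,y^2=2c\varepsilon^3+O(\varepsilon^5)$ and $\mathrm{Re}\,y^3=-\varepsilon^3/\sqrt2+O(\varepsilon^4)$. Uniformly in $k\ge1$,

$$k\,\mathrm{Re}\,\Lambda(y/k)=\frac{\kappa_3\varepsilon^3}{6\sqrt2}\left[\frac1{k_0^2}-\Bigl(\frac1k-\frac1{k_0}\Bigr)^2+O(\varepsilon)\right].$$

Fix $\varepsilon$ small. The value at $k_0$ then exceeds zero and all the other values by a positive margin. The margin persists in a neighbourhood of $y$.

Now let $\alpha\to\infty$. The equation $\beta_c\Lambda'(\beta_c)-\Lambda(\beta_c)=\alpha^{-1}\log2$ gives $\beta_c\to0$ and $\alpha^{-1}=O(\beta_c^2)$. For $\beta\ge\beta_c$ we have $f=\alpha(p+\Lambda'(\beta_c))$, and the range in (17) is $k<\mathrm{Re}\,y/\beta_c$. This range eventually contains $k_0$. Uniformly over it,

$$\frac k\alpha\,\mathrm{Re}\,g(y/k)=k\,\mathrm{Re}\,\Lambda(y/k)+\frac{k\log2}\alpha-\Lambda'(\beta_c)\,\mathrm{Re}\,y=k\,\mathrm{Re}\,\Lambda(y/k)+O(\beta_c).$$

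The error is eventually smaller than half the margin, which proves (iii). ∎

**Zeros of the CDREM.** In case (ii), the limiting measure of the zeros is carried by the curve

$$\mathrm{Re}\,\psi(\beta n)=\beta f\,\mathrm{Re}\,n,\qquad\mathrm{Re}\,n\ge m. \tag{23}$$

If $f\ge\alpha$, then $\Phi$ is linear and the measure vanishes. If $f<\alpha$, then $\mathrm{Re}\,n$ is bounded on the curve. The average of $\Phi$ over a vertical period has slope $\beta f$ to the left of the curve and slope $\alpha\beta$ to its right. By Green's formula, the mass in one period is $\alpha-f$.

The measure has no atoms, since $\Phi$ is continuous, and the curve meets each horizontal line in finitely many points. So for every sufficiently large fixed $C$,

$$\#\{\text{zeros with }|\mathrm{Re}\,n|\le C,\ 0\le\mathrm{Im}\,n\le2\pi/\beta\}=N\max\{\alpha-f,0\}+o(N). \tag{24}$$

For the CDREM at $\beta\ge\beta_c$, we have $\alpha-f=\alpha/(1+e^{\beta_c})$. Equations (23) and (24) thus prove the limiting locus and the count predicted in [4]. They also extend them to all temperatures and remove the restriction $0<\mathrm{Re}\,n<1$. At low temperature, (23) becomes, in the variable $e^{-\beta n}$, the Szegő-type curve for sections of the binomial expansion [13].

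**The new phases.** The exponent $k\psi(y/k)$ has the form of a 1RSB solution. In the usual 1RSB solution, the block size is fixed at $\beta_c/\beta$ and the number of blocks is continued in $n$. Here the number of blocks is an integer and their size is complex.

By (iii), any prescribed number of these phases occur together for large $\alpha$. In those with $k\ge2$, the moment is exponentially larger than both the RS2 and the 1RSB expressions. The distribution of zeros also differs from the one given by (18). Otherwise the difference between (17) and (18) would be harmonic and zero on a half-plane, hence identically zero.

**Integer blocks are needed for $d=2$.** Take $\omega_1=1$, $\omega_2=\varepsilon\to0$ and $\alpha>1$, with $\beta$ above the critical value of the CDREM. In this limit, $\beta_c$ and $f$ tend to their CDREM values, and $f<\alpha$ there. Put $\delta=(\alpha-1)\log2$ and $y=\log(1/(2\varepsilon))+i\pi$. We have

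$$\mathrm{Re}\,g(s)-(\alpha-f)\,\mathrm{Re}\,s=-\delta+\alpha\log\left|\frac{(1+e^{-s})(1+\varepsilon e^s)}{1+\varepsilon}\right|.$$

The limits of $E_\gamma-(\alpha-f)\,\mathrm{Re}\,y$ are therefore as follows.

| Partition $\gamma$ | Limit |
|---|---|
| $(1;\emptyset)$ | $-\delta-\alpha\log2<-2\delta$ |
| $(k;\emptyset)$ with $k\ge2$ fixed | $-k\delta\le-2\delta$ |
| $(1;1)$ | $-2\delta+\alpha\log[(1+e^{-\beta})(1-e^{-\beta}/2)]>-2\delta$ |

Large $k$ cannot compete, because by (5) each block of $(k;\emptyset)$ with $k\ge2$ contributes at most $-(\alpha-f)\beta_c+o(1)$. The entry $0$ in (14) cannot compete either, since $(\alpha-f)\,\mathrm{Re}\,y\to\infty$. By continuity, a partition containing an integer block dominates on an open set. So (14) cannot in general be reduced to (17).

## 5. Summary

We have expressed the complex moments of a general REM as a finite sum over replica partitions, plus a remainder with a distribution-free bound. For discrete models with a real-rooted generating polynomial, the expansion determines the thermodynamic limit and the distribution of the zeros on the whole replica plane at every temperature.

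For the CDREM, the solutions known from the real axis describe the entire plane. This is a special property of that model. With positively skewed couplings, analyticity is also broken between arbitrarily many phases that are invisible for real $n$.

The thermodynamic limit has been proved only under assumption (2) and in the $L^1_{\rm loc}$ sense. It does not locate sets of $o(N)$ zeros.

## Appendix A. Asymptotics of the block integrals

**Lemma A.1.** *Let $\rho>0$, $k\ge2$ and $|b|<\pi$. If $\theta_1+\dots+\theta_k\equiv b\pmod{2\pi}$, then*

$$\prod_{j=1}^k|1+\rho e^{i\theta_j}|\le|1+\rho e^{ib/k}|^k.$$

*Equality holds only if $\theta_j\equiv b/k$ for all $j$.*

*Proof.* Consider a maximizer; the maximum is positive. Any two of its angles can be written modulo $2\pi$ as $\vartheta\pm\delta$ with $|\vartheta|\le\pi/2$. The product of their two factors is

$$\bigl|(1+\rho^2)\cos\vartheta+2\rho\cos\delta+i(\rho^2-1)\sin\vartheta\bigr|.$$

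For fixed $\vartheta$, this is maximal only if $\cos\delta=1$, or if $\cos\vartheta=0$ and $\cos\delta=-1$. In either case the two angles coincide modulo $2\pi$.

Thus all angles equal some $\theta$ with $k\theta\equiv b$. The modulus $|1+\rho e^{i\theta}|$ decreases strictly with $|\theta|\in[0,\pi]$, and $b/k$ is the unique solution of smallest modulus. ∎

We now prove estimate (a). For $k=1$, (15) is exact. For $k\ge2$, substitute $\beta\mu_j=s+2\pi iw_j+i\theta_j$ in (7), where

$$\sum_jw_j=w,\qquad\sum_j\theta_j=0,\qquad\theta_1,\dots,\theta_{k-1}\in[-\pi,\pi).$$

By periodicity,

$$K^kI_k(\nu)=\frac1{(2\pi\beta)^{k-1}}\int A(\theta)\prod_{j=1}^k\bigl[2^NP(e^{s+i\theta_j})^M\bigr]\,d\theta_1\cdots d\theta_{k-1}.$$

Here $A(\theta)$ is the sum over the $w_j$ of $\prod_j\Gamma(-\mu_j)$. It is continuous, since $\Gamma$ decays exponentially on vertical lines, and $A(0)=\Theta_{k,w}(s/\beta)$.

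Apply Lemma A.1 to each factor of $P$. The product in the integrand then has its unique maximum modulus at $\theta=0$. Near this point,

$$\sum_j\psi(s+i\theta_j)=k\psi(s)-\tfrac12\psi''(s)\sum_j\theta_j^2+O(|\theta|^3).$$

Moreover,

$$\psi''(s)=\alpha\sum_{i=1}^d\bigl(2+\omega_ie^s+\omega_i^{-1}e^{-s}\bigr)^{-1}$$

has positive real part, because $|\mathrm{Im}\,s|<\pi/2$. The form $\sum_{j=1}^k\theta_j^2$ in the $k-1$ free variables has determinant $k$. Rescaling $\theta$ by $N^{-1/2}$ and using dominated convergence gives (15).

The series for $\Theta_{k,w}$ defines a meromorphic function, and we examine it at $\mu=0$. For $w=0$, the term with all $w_j=0$ gives a pole of order $k$. For $w\ne0$, the most singular terms sum to $k\,\Gamma(-\mu)^{k-1}\Gamma(-\mu-2\pi iw/\beta)$, which has a pole of order $k-1$. In both cases the other terms are less singular, so $\Theta_{k,w}\not\equiv0$.

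## Appendix B. The remainder and the left half-plane

**Proof of (b).** We find $z_N$ such that $h(t/z_N)\le Ct^m$ and, along subsequences, $h(t/z_N)\to H(t)>0$ for all $t>0$. Let $Q$ be the law of $S$ tilted by $e^{s_0S}$. Under $Q$, the variable $S$ is a sum of $M$ independent terms, with mean $N\psi'(s_0)$ and variance $N\psi''(s_0)$.

For $\beta\le\beta_c$, take $z_N=K\langle X\rangle=e^{N\beta f}$. Then

$$h(t/z_N)=t\,\mathbb E_Q\,\chi(tX/z_N),\qquad\chi(x)=\frac{1-e^{-x}}x.$$

The $Q$-mean of $\log(X/z_N)$ is $N(\beta\psi'(\beta)-\psi(\beta))$, and its fluctuations are of order $\sqrt N$. For $\beta<\beta_c$ the mean is negative and of order $N$, so $H(t)=t$. For $\beta=\beta_c$ the central limit theorem gives $H(t)=t/2$. In both cases $h(t/z_N)\le t$.

For $\beta>\beta_c$, we have $\psi'(\beta_c)=f$. Put

$$b_N=\sqrt{2\pi N\psi''(\beta_c)},\qquad x_N=Nf-\beta_c^{-1}\log b_N,\qquad z_N=e^{\beta x_N}.$$

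Undoing the tilt gives

$$h(t/z_N)=\sum_{i\in\mathbb Z}e^{-\beta_c(i-x_N)}\Bigl(1-e^{-te^{\beta(i-x_N)}}\Bigr)\,b_NQ(S=i).$$

The summands of $S$ are bounded and have span one. Gnedenko's local limit theorem [14, chapter VII] therefore states that

$$\sup_i\Bigl|b_NQ(S=i)-e^{-(i-Nf)^2/(2N\psi''(\beta_c))}\Bigr|\to0.$$

Since $0<\beta_c<\beta$, summing two geometric series gives $h(t/z_N)\le Ct^m$. Along a subsequence with $x_N\to x$ modulo 1, dominated convergence gives

$$H(t)=\sum_{j\in\mathbb Z-x}e^{-\beta_cj}\bigl(1-e^{-te^{\beta j}}\bigr).$$

This is the semistable Laplace exponent that appears in [7, 8].

In all cases, (8) and dominated convergence now yield (16), with

$$G(n)=\int_0^\infty t^{-n-1}\Bigl[e^{-H(t)}-\sum_{J=0}^{q-1}\frac{(-H(t))^J}{J!}\Bigr]dt.$$

This function is analytic in the strip. The bracket has the strict sign $(-1)^q$, so $G(n)\ne0$ for real $n$ in the strip.

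**Proof of (c).** Let $a=\mathrm{Re}\,n$, so that $|\langle Z^n\rangle|\le\langle Z^a\rangle$. For $0\le a\le m$, Jensen's inequality and $Z^m\le\sum_AX_A^m$ give $\langle Z^a\rangle\le e^{N\beta fa}$.

For $a<0$, fix $\delta>0$ and $0<s<s_0$, and put $t=e^{-N(\beta f-\delta)}$. Under the tilt by $e^{sS}$, the variable $S$ lies within $O(\sqrt N)$ of $N\psi'(s)$ with probability at least $1/2$. Using $1-e^{-x}\ge\frac12\min(1,x)$, we obtain

$$\frac1N\log h(t)\ge\psi(s)-s\psi'(s)+\min\{0,\ \beta\psi'(s)-\beta f+\delta\}-o(1).$$

With the first entry of the minimum, the bound is positive because $s<\beta_c$. With the second entry, it tends to $(\beta-s_0)(\psi'(s_0)-f)+\delta=\delta$ as $s\uparrow s_0$. Hence $h(t)\ge e^{cN}$ for some $c>0$ and all large $N$.

Now $\Pr(Z\le1/t)\le eL(t)^K\le e^{1-h(t)}$, and $Z\ge1$. Therefore

$$\langle Z^a\rangle\le e^{Na(\beta f-\delta)}+\exp(1-e^{cN}).$$

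Letting $\delta\downarrow0$ proves (c).

## Appendix C. Proof of inequality (22)

Put $v=a+\log(p/(1-p))$, and define

$$T=\tanh\frac v2,\qquad T_*=\frac{2f}\alpha-1\ge0,\qquad B(a)=\frac{2g(a)}\alpha,\qquad\eta=\frac{\cosh v+1}{\cosh v+\cos\theta}.$$

Then

$$\frac{2U}\alpha=B-\log\eta,\qquad B'=T-T_*,\qquad T'=\frac{1-T^2}2,\qquad\partial_a\log\eta=-T(\eta-1).$$

Since $\theta\sin\theta\le2(1-\cos\theta)$ for $|\theta|\le\pi$, we also have $\theta\,\partial_\theta\log\eta\le2(\eta-1)$. Thus

$$\frac2\alpha\,(aU_a+\theta U_\theta-U)\ \ge\ Y(\eta):=aB'-B+\log\eta+(aT-2)(\eta-1).$$

The hypothesis $U>0$ means that $1\le\eta<e^B$. The function $Y$ is concave in $\eta$, so it suffices to check the two endpoints.

Because $B(a)>0=B(s_0)$, the convex function $B$ has a largest zero $s_1\in[s_0,a)$. On $[s_1,a]$ we have $B\ge0$ and $T\ge T_*$. By (5), $T<T_*$ at $a=0$. So $T=T_*$ at some point $a_*\in(0,s_1]$.

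At the first endpoint, convexity gives

$$Y(1)=aB'-B\ge(a-s_1)B'-B\ge0.$$

At the second endpoint,

$$Y(e^B)=W(a):=a(Te^B-T_*)-2(e^B-1),\qquad W(s_1)=s_1B'(s_1)\ge0.$$

On $[s_1,a]$, the condition $T_*\ge0$ gives $Te^B-T_*\ge e^B(T-T_*)$ and $T^2\ge TT_*$. Differentiating $W$, we find

$$
\begin{aligned}
W'&=Te^B-T_*+e^B\Bigl[\frac a2(1+T^2-2TT_*)-2(T-T_*)\Bigr]\\
&\ge e^B\Bigl[\frac a2(1-TT_*)-(T-T_*)\Bigr]\\
&=e^B(1-TT_*)\Bigl[\frac a2-\tanh\frac{a-a_*}2\Bigr]\ \ge\ 0.
\end{aligned}
$$

Hence $W(a)\ge0$, and (22) follows.
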